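\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{constr}[thm]{Construction}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Neg}{\operatorname{neg}}
\newcommand{\step}[1]{\medskip\noindent\underline{Step #1}.\ }

\begin{document}
\begin{center}
{\bf\Large Cylindrical Ends of Convex Pages\\[3pt]
and a Criterion for\\[3pt]
Symplectic Foliations of Lawson Type}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
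We show that a compact symplectic 4-manifold whose weakly convex boundary fibers over the circle can be prolonged by a cylindrical end if and only if the fiber has positive area and satisfies the adjunction equality. As a consequence, two homological conditions decide whether the Lawson type foliation of a convex symplectic open book of a 5-manifold has a leafwise symplectic structure deforming that of the pages. This removes the hypothesis on the Reeb vector field from a theorem of Mitsumatsu, extends it from torus bundles to all surface bundles, and supplies its converse. We also obtain a gluing construction of closed symplectic 4-manifolds.
\end{abstract}

\setcounter{section}{-1}
\tableofcontents

\section{Introduction}

A leafwise symplectic structure on a foliation is a smooth 2-form along the leaves which is symplectic on each of them. Lawson \cite{La} associated a foliation of codimension one with any open book whose binding fibers over the circle, and Mitsumatsu \cite{Mi1} found a leafwise symplectic structure on Lawson's foliation of $S^5$. Following Mori's analysis \cite{Mo} of this example, he proved in \cite[Theorem 3.1]{Mi2} that the Lawson type foliation of a convex symplectic open book of a closed 5-manifold is leafwise symplectic under three hypotheses:
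\begin{itemize}
\item[(1)] the binding $N$ fibers over the circle, with fiber $\Sigma$;
\item[(2)] the contact structure $\xi$ of $N$ has a Reeb field tangent to the fibers;
\item[(3)] $[\Sigma]$ is non-zero in the real homology of the page.
\end{itemize}
Hypothesis (2), Mori's condition, forces $\Sigma$ to be a torus. Gironella and Toussaint \cite{GT} obtain suitable pages without it by attaching the 2-handle of Eliashberg \cite{E}, but this changes the binding and the 5-manifold.

In this paper we keep the open book and its foliation, and replace (2) by the equality
$$\langle e(\xi),[\Sigma]\rangle=\pm\chi(\Sigma).$$
Together with (3), it is necessary and sufficient for the existence of a leafwise symplectic structure deforming that of the pages (Theorem \ref{thm:main}). There is no restriction on the genus or the monodromy of the fibration. For a torus the equality always holds, so (2) can simply be deleted. In higher genus the equality implies (3). The main point is a criterion for prolonging a weakly convex boundary by a cylindrical end (Theorem \ref{thm:end}).

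Section \ref{sec:ob} describes the foliation and derives the necessary conditions. In Section \ref{sec:collar} we build symplectic collars, and show that it is enough to have Mori's condition for a form which fails to be contact along a link. In Section \ref{sec:contact} we produce such forms from holomorphic 1-forms on the fibers, and compare them with $\xi$ by means of a theorem of Honda, Kazez and Mati\'c \cite{HKM1}. The main results are stated and proved in Section \ref{sec:main}. Section \ref{sec:closed} gives the application to closed 4-manifolds.

\section{Open books and adapted foliations}\label{sec:ob}

\subsection{Convex and weakly convex pages}

Contact structures on 3-manifolds are positive and cooriented. A compact symplectic 4-manifold $(F,\omega)$ has {\it weakly convex} boundary $(N,\xi)$ if $\omega_N=\omega|_{TN}$ is positive on $\xi$. The boundary is {\it convex} if $\omega=d(t\alpha)$ on a collar, for a contact form $\alpha$ of $\xi$. In both cases $c_1(F)|_N=e(\xi)$, and $\xi$ is tight by the theorem of Eliashberg and Gromov. In particular $e(\xi)$ vanishes on embedded spheres and tori (see \cite{ET}).

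Let $D_R$ be the disc of radius $R$, with coordinate $w=re^{\sqrt{-1}\theta}$. We write an open book of a closed oriented 5-manifold as
$$M=(N\times D_4)\cup\bigcup_{\theta\in S^1}F_\theta ,$$
with compact pages $F_\theta\cong F$. It is {\it (weakly) convex} if the pages carry a smooth family of symplectic forms $\omega_\theta$, independent of $\theta$ near the boundary, with (weakly) convex boundary $(N,\xi)$. The convex symplectic open books of \cite{Mi2} are convex in this sense. The binding may be disconnected.

Let $p:N\to S^1$ be a fibration and $x$ the coordinate of the base. A {\it fiber} $\Sigma$ will always mean a connected component of a level set of $p$. By Thurston's argument \cite{Th}, a class in $H^2(N;\R)$ which is positive on the oriented fibers is represented by a form which is positive on them at every point. We call such a closed form {\it fiber-positive}.

\subsection{The foliation around the binding}

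Take smooth functions $\psi_1,\psi_2,\psi_3$ of $r$ as follows. The function $\psi_1$ is constant near $0$, positive for $r<1$ and zero for $r\geq1$. The function $\psi_2$ is supported in $[1/2,2]$, and $\psi_2(1)\ne0$. The function $\psi_3$ is zero for $r\leq1$ and positive for $r>1$. The equation
$$\psi_1\,dx+\psi_2\,dr+\psi_3\,d\theta=0$$
defines a foliation $\mathcal R$ of $S^1\times D_4$, with a Reeb component in $r\leq1$. Its pull-back by $q=p\times\mathrm{id}$ extends by the pages to the {\it Lawson type foliation} $\F_p$ of $M$. The components of $N\times\partial D_1$ are compact leaves.

\begin{constr}[cf.\ \cite{Mi1,Mi2}]\label{constr:tube}
Let $\Omega$ be fiber-positive. Choose a leafwise area form $\omega_R$ for $\mathcal R$ equal to $dr\wedge dx$ for $r\geq2$. Then $\Omega\pm q^*\omega_R$ is leafwise closed, and its square $\pm2\Omega\wedge q^*\omega_R$ vanishes nowhere on the leaves. It is thus a leafwise symplectic structure on $N\times D_3$, equal to $\Omega\pm dr\wedge dx$ for $r\geq 2$. The sign can be chosen freely on each component.
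\end{constr}

\begin{prop}\label{prop:nec}
Let $\omega$ be any leafwise symplectic structure on $\F_p$. Then each fiber $\Sigma\subset\partial F_\theta$ has an orientation for which
$$\int_\Sigma\omega>0,\qquad \langle c_1(T\F_p,\omega),[\Sigma]\rangle=\chi(\Sigma).$$
\end{prop}

\begin{proof}
We work near one component of the binding, still denoted by $N$. On the compact leaf $X=N\times\partial D_1$ write $[\omega|_X]=\mathbf a+[d\theta]\cup\mathbf b$, with $\mathbf a\in H^2(N;\R)$ and $\mathbf b\in H^1(N;\R)$.

Let $\gamma$ be a loop in $\Sigma$. For $r<1$ the torus $\gamma\times\partial D_r$ lies in a leaf. It shrinks to a circle within that leaf when we decrease $r$ to $0$ and transport $\gamma$ through the fibers. So its area is zero. Letting $r\to1$ gives $\mathbf b|_\Sigma=0$, that is, $\mathbf b=c[dx]$. As $[\omega|_X]^2\neq0$, we have $c\ne0$ and $\mathbf a(\Sigma)\neq0$. Orient $\Sigma$ so that $\mathbf a(\Sigma)>0$.

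Let $\Omega$ be a fiber-positive representative of $\mathbf a$. Then $\Omega+c\,d\theta\wedge dx$ is a symplectic form on $X$ cohomologous to $\omega|_X$. For this form $\Sigma$ is a symplectic surface with trivial normal bundle. By Seiberg--Witten theory, cohomologous symplectic forms on a closed 4-manifold have the same first Chern class (see \cite[\S4]{Sa}). Hence $c_1(T\F_p,\omega)$ takes the value $\chi(\Sigma)$ on $\Sigma\times\{w\}$ for $|w|=1$, and therefore for all $w$.

For $|w|\geq1$ the manifold $N\times\{w\}$ lies in a leaf, so $\omega$ defines a class $\mathbf a(w)\in H^2(N;\R)$. This class is continuous in $w$ and equals $\mathbf a$ for $|w|=1$. It is constant along the curves $\psi_2dr+\psi_3d\theta=0$, each of which accumulates on the unit circle. Thus $\mathbf a(w)=\mathbf a$ for $|w|=4$ as well.
\end{proof}

\section{Symplectic collars}\label{sec:collar}

In this section and the next, $N$ is connected and $\Sigma$ is oriented. We choose the sign of $x$ so that fiber-positivity reads $dx\wedge\Omega>0$; the period of $x$ is immaterial. A fixed volume form identifies 3-forms on $N$ with functions.

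\subsection{Basic collars}

For closed 2-forms on $N$, write $\Omega_0\prec\Omega_1$ if some symplectic form on $[0,1]\times N$, inducing the product orientation, restricts to $\Omega_i$ on $\{i\}\times N$. The germ of a symplectic form along a hypersurface is determined by its restriction. Hence such collars can be glued to each other and to symplectic manifolds with the appropriate boundary form, and $\prec$ is transitive. If $\Omega$ is closed and $\lambda_s$, $s\in[0,1]$, is a path of 1-forms with
\begin{equation}\label{eq:path}
\dot\lambda_s\wedge(\Omega+d\lambda_s)>0,\tag{P}
\end{equation}
then the form $\Omega+d\lambda_s+ds\wedge\dot\lambda_s$ shows that $\Omega+d\lambda_0\prec\Omega+d\lambda_1$.

On a thickened torus we use coordinates $(z,v,y)\in[-1,1]\times(\R/\Z)^2$, and {\it invariant} means independent of $(v,y)$. Let $U\subset N$ be a disjoint union of thickened tori on which the closed form $\Omega$ is invariant and has non-zero periods. We then put $\mu_U=\pm k(z)\,dz$, where $k>0$ on $(-1,1)$ and $k$ extends smoothly by zero. This is a closed 1-form on $N$. With the right sign on each component,
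\begin{equation}\label{eq:mu}
\mu_U\wedge(\Omega+d\lambda)=\mu_U\wedge\Omega>0\quad\text{on }\Int U\tag{U}
\end{equation}
for every 1-form $\lambda$ which is invariant on $U$.

Part (i) of the next lemma is the device used in \cite{Mi2}; see also \cite[Lemma 4.2]{FMM}. Parts (ii) and (iii) are versions of arguments in \cite{E} and \cite{NW}.

\begin{lem}\label{lem:collar}
Let $\omega_N$ be a closed 2-form positive on a contact structure $\xi$.
\begin{itemize}
\item[(i)] If $\Omega_0,\Omega_1$ are cohomologous and $\mu\wedge\Omega_i>0$ $(i=0,1)$ for a closed 1-form $\mu$, then $\Omega_0\prec\Omega_1$.
\item[(ii)] If $\Omega$ is cohomologous to $\omega_N$ and $\ker\alpha$ is isotopic to $\xi$, then $\omega_N\prec\Omega+Kd\alpha$ for all large $K$.
\item[(iii)] Let $U$ be a thickened torus on which $\omega_N$ has non-zero period. Let $\alpha,\alpha'$ be contact forms which are invariant on $U$ and agree outside $U$, with $\xi=\ker\alpha$. Then $\omega_N\prec\omega'_N$ for some $\omega_N'$ positive on $\ker\alpha'$.
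\end{itemize}
\end{lem}

\begin{proof}
(i) Write $\Omega_1=\Omega_0+d\nu$ and take $\lambda_s=s(\nu+H\mu)$ with $H$ large.

(ii) Join a contact form $\alpha_0$ of $\xi$ to $\alpha_1=\alpha$ by contact forms $\alpha_s$. The path $sK\alpha_0$ gives $\omega_N\prec\omega_N+Kd\alpha_0$. Choose $L$ with $(L\alpha_s+\dot\alpha_s)\wedge d\alpha_s>0$, write $\Omega=\omega_N+d\nu$, and put $\lambda_s=Ke^{Ls}\alpha_s+s\nu$. The coefficient of $K^2$ in $\dot\lambda_s\wedge(\omega_N+d\lambda_s)$ is positive. So $\omega_N+Kd\alpha_0\prec\Omega+Ke^Ld\alpha$ for large $K$.

(iii) Take $\Omega$ cohomologous to $\omega_N$ and invariant on $U$, and put
$$\lambda_s=K(1+s)\bigl((1-s)\alpha+s\alpha'\bigr)+sH\mu_U .$$
For large $K$, \eqref{eq:path} holds outside $\Int U$. By \eqref{eq:mu} and compactness it then holds everywhere for large $H$. With (ii) we get $\omega_N\prec\Omega+Kd\alpha\prec\Omega+2Kd\alpha'$. The last form is positive on $\ker\alpha'$ when $K$ is large.
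\end{proof}

A thickened torus is {\it vertical} if $dx$ is a positive constant multiple of $dy$ on it and $dz\wedge dv$ orients the fibers.

\begin{lem}\label{lem:thurston}
Let $U$ be a disjoint union of vertical thickened tori. Every class in $H^2(N;\R)$ which is positive on $[\Sigma]$ has a fiber-positive representative which is invariant on $U$.
\end{lem}

\begin{proof}
Start with a representative which is a constant multiple of $dv\wedge dy$ near each component of $U$. The tori $\partial U$ cut $N$ into connected pieces. Follow a component of a fiber of one piece as $x$ runs through $\R$. Its area is periodic in $x$, and has constant derivative by Stokes' formula. So all such components in one piece have the same area.

Adding $d(h(z)dv)$, with $h$ supported near a component of $U$, transfers arbitrary amounts of area across its two boundary tori. Since $N$ is connected and the total area is positive, we can give the fibers of every piece positive area. Then $h(1)>h(-1)$, and we may take $h'>0$ on $[-1,1]$. The form is now invariant and positive on the fibers near $U$. On a fiber of any other piece it becomes positive after adding the differential of a 1-form supported in the interior. The same 1-form works on nearby fibers, and we patch these 1-forms by a partition of unity in $x$.
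\end{proof}

\subsection{A degenerate form of Mori's condition}

For a contact form $\beta$, Mori's condition says $dx\wedge d\beta=0$. We allow $\beta$ to vanish along a link.

\begin{df}
Two 1-forms $(\beta,\eta)$ on $N$ form a {\it Mori pair} if the following holds for some link $Z\subset N$ and some $c>0$. Here $\rho$ is the distance to $Z$, and $\rho=1$ if $Z$ is empty.
\begin{itemize}
\item[(M1)] $dx\wedge d\beta=0$ and $\beta\wedge d\beta\geq c\rho^2$.
\item[(M2)] At each point of $Z$ the forms $\beta$, $d\beta$, $\eta$ vanish and $dx\wedge d\eta>0$.
\end{itemize}
We then put $\alpha_\delta=dx+\beta+\delta\eta$.
\end{df}

\begin{prop}\label{prop:mori}
Let $\Sigma$ have positive genus and let $(\beta,\eta)$ be a Mori pair. For all sufficiently small $\delta>0$ the following holds.
\begin{itemize}
\item[(i)] $\ker\alpha_\delta$ is a tight contact structure.
\item[(ii)] If a closed form $\omega_N$ is positive on a contact structure isotopic to $\ker\alpha_\delta$, then $\omega_N\prec\Omega$ for every fiber-positive $\Omega$ cohomologous to $\omega_N$.
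\end{itemize}
\end{prop}

\begin{proof}
For $\alpha=dx+s\beta+s^2\delta\eta$ with $0<s\leq1$ we have
$$s^{-2}\alpha\wedge d\alpha=\beta\wedge d\beta+\delta\bigl(dx\wedge d\eta+O(\rho)\bigr)\geq c'(\rho^2+\delta),$$
with $c'>0$ independent of $s$ and of small $\delta\geq0$. So $\ker\alpha_\delta$ is contact for small $\delta>0$, and is isotopic to contact structures arbitrarily close to the taut foliation $\ker dx$. It is therefore tight \cite{ET}.

For (ii), put $\alpha(s)=\alpha_{(1-s)\delta}$ and $\nu_s=L\alpha(s)-\delta\eta$. By (M2), $\eta\wedge d\alpha_{\delta'}=O(\rho^2+\delta')$ for $0\le\delta'\le\delta$. The inequality above therefore gives $\nu_s\wedge d\alpha(s)\geq\rho^2$ for all $s\in[0,1]$, once $L$ is large. Along $Z$ we have $\nu_s=L\,dx$, so $\nu_s\wedge\Omega>0$ on a fixed neighborhood of $Z$. Hence $\lambda_s=Ke^{Ls}\alpha(s)$ satisfies
$$\dot\lambda_s\wedge(\Omega+d\lambda_s)=Ke^{Ls}\bigl(\nu_s\wedge\Omega+Ke^{Ls}\,\nu_s\wedge d\alpha(s)\bigr)>0$$
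for large $K$. This is the middle relation in
$$\omega_N\prec\Omega+Kd\alpha_\delta\prec\Omega+Ke^Ld\beta\prec\Omega .$$
The first is Lemma \ref{lem:collar}(ii), and the last is Lemma \ref{lem:collar}(i) with $\mu=dx$.
\end{proof}

\section{Contact structures on the binding}\label{sec:contact}

Throughout this section $\Sigma$ has genus $g\geq1$, and $\xi$ is a tight contact structure on $N$ with $\langle e(\xi),[\Sigma]\rangle=\chi(\Sigma)$. We use the standard tools of convex surface theory \cite{Gi1,Ho}: Legendrian realization, edge rounding, bypasses and the imbalance principle.

Call a contact structure on $N$, or on a layer $\Sigma\times I$, {\it straight} if the characteristic foliations of all fibers are divided by a smoothly varying multicurve. Two foliations divided by the same multicurve, with the same signs, are joined by a straight layer. By Giroux's uniqueness lemma \cite[\S2]{Gi2}, a straight structure is determined up to isotopy relative to the boundary by its signed dividing sets and its boundary foliations. Consequently we may prescribe the foliation on a convex fiber by an isotopy, and attaching a straight layer does not affect tightness.

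\begin{prop}\label{prop:tri}
After an isotopy of $\xi$, one of the following holds.
\begin{itemize}
\item[(A)] $\xi$ is straight.
\item[(B)] $g=1$, and $\xi$ is invariant on a thickened torus around a fiber.
\item[(C)] $g\geq2$, and $\xi=\ker\alpha_\delta$ for a Mori pair and a $\delta$ as in Proposition \ref{prop:mori}.
\end{itemize}
\end{prop}

This follows from Lemmas \ref{lem:straight}, \ref{lem:single} and \ref{lem:model} below. The use of bypasses follows the method of \cite{HKM1}, where $\xi$ is shown to be unique when the monodromy is pseudo-Anosov.

A {\it convex fiber} is a convex surface isotopic to a fiber. Its dividing set $\Gamma$ is non-empty and has no contractible component. The regions $R_\pm$ satisfy $\chi(R_+)-\chi(R_-)=\chi(\Sigma)$, so $R_-$ is a union of essential annuli. The fiber is {\it minimal} if the number of these annuli is least among all convex fibers. The attaching arc $a$ of a bypass consists of two halves $a_\pm\subset R_\pm$. The bypass is {\it essential} if neither half is boundary-parallel in its region.

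\subsection{Fibers without essential bypasses}

\begin{lem}\label{lem:straight}
If no minimal fiber has an essential bypass on either side, then (A) holds.
\end{lem}

\begin{proof}
Cut $N$ along a minimal fiber. We obtain $Y=\Sigma\times[0,1]$, with dividing sets $\Gamma_0$ and $\Gamma_1$ on the boundary. Let $i(\cdot,\cdot)$ be the geometric intersection number.

\step1 {\it If a convex surface $\Sigma'\subset Y$ with dividing set $\Gamma'$ cobounds a product with $\Sigma\times\{0\}$, then $\Gamma_0$ is isotopic to a union of components of $\Gamma'$.}

Suppose not. Then some simple closed curve $\gamma$ has $i(\gamma,\Gamma_0)>i(\gamma,\Gamma')$. Indeed, if a component of $\Gamma'$ crosses $\Gamma_0$ essentially, take that component. Otherwise the two multicurves can be made disjoint, and some isotopy class has greater multiplicity in $\Gamma_0$ than in $\Gamma'$. In this case take a curve crossing that class and none of the others.

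Now replace $\gamma$ by the image of a curve crossing it under a high power of the Dehn twist along $\gamma$. This makes $i(\gamma,\Gamma_0)-i(\gamma,\Gamma')\geq4$ \cite[Proposition 3.4]{FM}. Realize $\gamma$ as a Legendrian curve on $\Sigma\times\{0\}$ in minimal position with $\Gamma_0$, and on $\Sigma'$ with $\max(2,i(\gamma,\Gamma'))$ intersection points. The imbalance principle, applied to an annulus between the two curves, gives a bypass along a subarc of the first. There are no bigons, so the bypass is essential. This is a contradiction.

In particular $\Gamma_1$ is isotopic to $\Gamma_0$, since they have equally many components.

\step2 Choose a simple closed curve $\ell$ which crosses every component of $\Gamma_0$ essentially, with $i(\ell,\Gamma_0)\geq4$. If $g\geq2$ we take $\ell$ separating; the image of an essential separating curve under a high power of a pseudo-Anosov map will do. Realize $\ell$ as a Legendrian curve in minimal position on both ends of $Y$, and span a convex annulus $B$ between the two copies.

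A boundary-parallel dividing arc of $B$ would give an essential bypass. So the dividing set of $B$ consists of arcs running from one end to the other. We may then give $B$ the foliation by Legendrian circles parallel to its boundary. After an isotopy and a change of the trivialization of $Y\to[0,1]$, we have $B=\ell\times[0,1]$, and $\xi$ is invariant under $\partial_x$ near $B\cup\partial Y$. Thus $\Gamma_0$ and $\Gamma_1$ coincide near $\ell$. We claim that {\it they are isotopic relative to a neighborhood of $\ell$}.

Two isotopic multicurves in minimal position with $\ell$ are related by an ambient isotopy preserving $\ell$ (cf.\ \cite[Lemma 2.9]{FM}). If they coincide near $\ell$, this isotopy shifts the intersection points along $\ell$ by some number $h\in\Z$ of steps. When $h=0$ it can be made stationary near $\ell$. On the torus we can always arrange $h=0$, by translating a linear, equally spaced model of $\Gamma_0$ along $\ell$.

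For $g\geq2$, let $S$ and $S'$ be the two sides of $\ell$. Consider a graph over $\Sigma$ which runs near the bottom of $Y$ over $S$, climbs near $B$, and runs near the top over $S'$. It is transverse to the contact vector field $\partial_x$, so it is convex, with dividing set
$$\Gamma'=(\Gamma_0\cap S)\cup(\Gamma_1\cap S').$$
This multicurve is in minimal position with $\ell$, all its components meet $\ell$, and $i(\ell,\Gamma')=i(\ell,\Gamma_0)$. By Step 1 it is isotopic to $\Gamma_0$.

An isotopy from $\Gamma_0$ to $\Gamma'$ preserving $\ell$ takes $\Gamma_0\cap S$ to itself. Lift it to the universal cover of $S$, and choose two boundary lines joined by a lifted arc. As $\chi(S)<0$, only finitely many lifted arcs join these lines. Their endpoints on one line form a finite set invariant under the shift by $h$, so $h=0$. Hence $\Gamma_0\cap S'$ and $\Gamma_1\cap S'$ are isotopic relative to $\ell$. Exchanging $S$ and $S'$ proves the claim.

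\step3 We may now assume that $\Gamma_1=\Gamma_0$. After splitting off a straight layer, $\xi$ agrees near $B\cup\partial Y$ with a $\partial_x$-invariant structure $\xi_*$ on $Y$, which is tight by Giroux's criterion.

Complete the arcs of $\Gamma_0\setminus\ell$ to a system of disjoint arcs cutting $\Sigma\setminus\ell$ into discs, and push this system off $\Gamma_0$. Call the resulting arcs $b_j$. The discs $b_j\times[0,1]$ cut $Y\setminus B$ into balls. After edge rounding, the boundary of each disc meets the dividing set exactly twice, once on each vertical side. So for both $\xi$ and $\xi_*$ each disc, made convex, is divided by a single arc. We can therefore make the two structures agree near the discs. By Eliashberg's uniqueness theorem for the ball, they are isotopic relative to $\partial Y$.
\end{proof}

\subsection{Fibers with an essential bypass}

The bypass attachment lemma of \cite{Ho} can be phrased as follows. The new negative region is obtained by cutting $R_-$ along $a_-$ and adding a band along $a_+$. At the midpoint of $a$, the foot of the band is placed on one definite side of the cut. We call the other side {\it free}. Seen from the new surface, the same layer is the attachment of a {\it reverse} bypass, whose negative half crosses the band.

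We use {\it bypass rotation} \cite[Lemma 5.1]{HKM2}. Let $a'$ be an attaching arc disjoint from $a$. Suppose that $a'_-$ is a close parallel copy of $a_-$ on the free side, that the midpoints are adjacent, and that $a'_+$ ends outside the thin rectangle between $a_-$ and $a_-'$. After the attachment along $a$, the arc $a'$ is trivial, so a bypass along it exists. Attachments along disjoint arcs commute. Hence the original surface has a bypass along $a'$, and the surface it produces lies between the original one and a parallel copy of the one produced by $a$.

\begin{lem}\label{lem:single}
Suppose that a minimal fiber has an essential bypass. Then there is a convex fiber whose negative region is one non-separating annulus $A$, with a bypass both halves of which join the two circles of $\partial A$. If $g=1$, then (B) holds.
\end{lem}

\begin{proof}
The half $a_-$ crosses an annulus $A$ of $R_-$. Let $C\subset\partial A$ be the circle containing the midpoint of $a$, and $R$ the component of $R_+$ containing $a_+$.

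We first arrange that $a_+$ ends on a circle other than $C$. Suppose that it ends on $C$, and let $R'$ be the component of $R\setminus a_+$ on the free side. If $R'$ contains another boundary circle of $R$, rotate $a_+$ so that it ends there. If it does not and $a_+$ separates $R$, then $R'$ has connected boundary and is not a disc. So we can rotate $a_+$ to a non-separating arc. For a non-separating arc, $R'$ contains all the other boundary circles of $R$.

There remains the case where $\partial R=C$ and $a_+$ is non-separating. Attach the bypass. The separating annulus $A$ is replaced by an annulus whose core, the union of $a_+$ and an arc of $C$, is non-separating. The new fiber is minimal, and the reverse bypass crosses the new annulus. It is essential: a boundary-parallel positive half would leave the core unchanged or make it contractible. Since the new annulus is non-separating, the exceptional case does not occur for the reverse bypass, and the previous paragraph applies to it.

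Now $a_+$ joins two different boundary circles of $R$. It does not separate $R$, so by rotation it can be made to end on any circle of $\partial R\setminus C$. If this circle belonged to an annulus other than $A$, the attachment would cut $A$ into a disc and join that disc to the other annulus, contrary to minimality. Hence $\partial R=\partial A$ and $\Sigma=R\cup A$.

If $g=1$, the layer swept out by this bypass is a basic slice, and so contains an invariant thickened torus \cite[\S4.3]{Ho}.
\end{proof}

\subsection{Models from holomorphic 1-forms}

We use the following case of \cite[Theorem 1.1]{HKM1}.

\begin{thm}[Honda--Kazez--Mati\'c]\label{thm:HKM}
Let $g\geq2$. On each of the surfaces $\Sigma\times\{0\}$ and $\Sigma\times\{1\}$, oriented as $\Sigma$, fix a convex characteristic foliation whose negative region is one non-separating annulus. Assume that the two cores are linearly independent in homology. Then $\Sigma\times[0,1]$ has exactly four tight contact structures with these boundary foliations, up to isotopy relative to the boundary.
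\end{thm}

\begin{lem}\label{lem:model}
If $g\geq2$ and a minimal fiber has an essential bypass, then (C) holds.
\end{lem}

\begin{proof}
We cut $N$ into three layers and identify each with an explicit model.

\step1 Take the fiber and the bypass of Lemma \ref{lem:single}, and let $\gamma_0$ be the core of $A$. The attachment replaces $\gamma_0$ by a curve crossing it once, so the reverse bypass is of the same kind. We may therefore assume that the bypass lies on the side of increasing $x$.

The complement $Q$ of a neighborhood of $A\cup a_+$ has genus $g-1\geq1$. Rotate $a_+$ to an arc which still joins the two circles of $\partial A$ but runs once over a handle of $Q$. We may apply to it any diffeomorphism supported in $Q$. The cores produced by these bypasses have classes $\mathbf e+\mathbf f$, where $\mathbf e\notin H_1(Q)$ is fixed and $\mathbf f$ is any primitive element of $H_1(Q;\Z)$. A linear subspace of dimension at most two meets $\mathbf e+H_1(Q;\R)$ in at most a line. So the class of the new core can be chosen outside any finite union of such subspaces.

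Let $\phi$ denote the action of the deck transformation on the homology of the infinite cyclic cover $\Sigma\times\R$ of $N$. Rotate once to get a core $\gamma_2$ whose class is proportional neither to $[\gamma_0]$ nor to $\phi[\gamma_0]$. Rotate again to get an intermediate fiber whose core $\gamma_1$ has class outside the planes
$$\langle[\gamma_0],[\gamma_2]\rangle,\qquad\langle[\gamma_2],\phi[\gamma_0]\rangle,\qquad\langle\phi^{-1}[\gamma_2],[\gamma_0]\rangle .$$
After an isotopy the three surfaces are the fibers over $0,1,2\in\R/3\Z$. In the cover we obtain convex fibers $\Sigma\times\{i\}$, $i\in\Z$, with cores $\gamma_i$, and {\it any three consecutive classes $[\gamma_i]$ are linearly independent}. All choices below are made equivariantly, so there are only finitely many of them.

\step2 A double cover of the square torus, branched at $2g-2$ points, carries a holomorphic 1-form with simple zeros whose real part has closed regular leaves. These leaves are non-separating, since the imaginary part has non-zero integral on them. Rescale this form and transport it by a diffeomorphism. We get a complex structure on $\Sigma\times\{i\}$, a holomorphic 1-form $\vartheta_i$ with simple zeros, and an annulus with oriented coordinates $(z,v)\in[-1,1]\times\R/\Z$, such that
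$$\re\vartheta_i=dz\ \text{ on the annulus},\qquad R_-=\{|z|\leq\pi/4\}.$$
By Stokes' formula, $-\sin2z\,dv$ extends from the annulus to a 1-form $\eta_i$ with $d\eta_i>0$ outside it. Adding an exact form, we make $\eta_i$ vanish at the zeros of $\vartheta_i$. Put
$$\sigma_i^s=s\re\vartheta_i+\delta\eta_i,\qquad s\in[-1,1].$$
Let $u$ be a function which equals $1$ outside the annulus, and on the annulus is a non-decreasing function of $|z|$ with simple zeros at $z=\pm\pi/4$. Then $u\,d\sigma_i^s+\sigma_i^s\wedge du$ is positive and independent of $s$. So all the foliations $\ker\sigma_i^s$ are divided by $\partial R_-$. For large $\Lambda$, the forms $\sigma_i^{\pm x}+\Lambda u\,dx$, $x\in[-1,1]$, define straight layers joining $\sigma_i^{1}$ and $\sigma_i^{-1}$ in either order. We call them {\it transitions}.

\step3 Let $j\in\{i+1,i+2\}$ and $\epsilon,\epsilon'\in\{\pm1\}$. Join $\epsilon\vartheta_i$ to $\epsilon'\vartheta_j$ by a smooth path $\vartheta(x)$, $x\in[i,j]$, of holomorphic 1-forms with simple zeros for varying complex structures, constant near the ends. Such a path exists. Over a path of complex structures the holomorphic 1-forms form a vector bundle, and in each of its fibers the forms with simple zeros are the complement of a proper algebraic subset, hence a connected open set.

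The zeros sweep out a braid $Z$. Choose a vector field $V$ tangent to $Z$, with $dx(V)=1$ and $V=\partial_x$ near the ends. Let $\Theta$ be the complex 1-form which restricts to $\vartheta(x)$ on the fibers and has $\Theta(V)=0$. Then $d\Theta=dx\wedge\mathcal L_V\Theta$, and both $\Theta$ and $\mathcal L_V\Theta$ vanish on $Z$. For a positive integer $n$ put
$$\beta=\re\bigl(e^{2\pi\sqrt{-1}\,nx}\,\Theta\bigr).$$
We have $dx\wedge d\beta=0$, the forms $\beta$ and $d\beta$ vanish on $Z$, and
$$\beta\wedge d\beta=2\pi n\,dx\wedge\re\Theta\wedge\im\Theta+O(\rho^2),$$
with an error bounded independently of $n$. The zeros being simple, $dx\wedge\re\Theta\wedge\im\Theta$ is at least a positive multiple of $\rho^2$. So (M1) holds for large $n$. By a partition of unity in $x$, choose $\eta$ satisfying (M2) and $\eta(V)=0$, and equal to $\eta_i$ and $\eta_j$ near the ends.

For small $\delta$, the form $\alpha_\delta$ defines a {\it model layer} with boundary foliations given by $\sigma_i^{\epsilon}$ and $\sigma_j^{\epsilon'}$. Following the paths of forms by their reverses, we embed it in the structure of a Mori pair on $\Sigma\times S^1$. So it is tight, by Proposition \ref{prop:mori}(i). We use the same large $n$ throughout. Then three model layers over $[0,1]$, $[1,2]$, $[2,3]$ with matching signs fit together to a Mori pair on $N$. We fix $\delta$ small enough for all of these finitely many pairs.

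\step4 Attach a transition to each end of a model layer at which the sign is $-1$. This gives four tight structures $\zeta_{ij}^{\epsilon\epsilon'}$ with boundary foliations $\sigma_i^1$ and $\sigma_j^1$.

For a layer $\zeta$ with no negative singular points on its boundary, let $\Neg(\zeta)\in H_1(\Sigma;\Z)$ be the class of the locus where a generic defining form is a negative multiple of $dx$. This is the intersection class of two sections of the cosphere bundle. It is invariant under isotopy relative to the boundary, and additive under stacking. In a model layer the locus is empty, because $\alpha_\delta(V)=1$. In a transition it is the circle $\{x=z=0\}$, cut out transversally. Hence
$$\Neg(\zeta_{ij}^{\epsilon\epsilon'})=\pm\frac{1-\epsilon}{2}[\gamma_i]\pm\frac{1-\epsilon'}{2}[\gamma_j].$$
These four classes are distinct. By Theorem \ref{thm:HKM}, the $\zeta_{ij}^{\epsilon\epsilon'}$ represent all tight structures with these boundary foliations.

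Isotope $\xi$ so that it induces $\ker\sigma_i^1$ on $\Sigma\times\{i\}$. Its restriction over $[i,j]$ embeds in $N$, so it is tight and isotopic to some $\zeta_{ij}^{\epsilon\epsilon'}$. The layers over $[i-1,i]$ and $[i,i+1]$ each assign a sign to $i$. If these signs differed, the coefficient of $[\gamma_i]$ in the class $\Neg$ of the layer over $[i-1,i+1]$ would be $\pm1$. But this class lies in the span of $[\gamma_{i-1}]$ and $[\gamma_{i+1}]$. So the signs match.

Where the common sign is $-1$, two transitions are adjacent. They form a straight layer with equal boundary foliations, which can be removed by an isotopy. Thus $\xi$ is isotopic to the union of three model layers with matching signs.
\end{proof}

\section{Leafwise symplectic structures on adapted foliations}\label{sec:main}

We can now state the main results.

\begin{thm}\label{thm:main}
Let $M$ be a closed oriented 5-manifold with a convex open book, with pages $(F,\omega_\theta)$ and binding $(N,\xi)$. For any fibration $p:N\to S^1$ the following are equivalent.
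\begin{itemize}
\item[(a)] $\F_p$ has a leafwise symplectic structure whose restriction to the pages is homotopic to $\{\omega_\theta\}$ through families of symplectic forms.
\item[(b)] $\F_p$ has a leafwise symplectic structure whose real first Chern class on a page is that of $\omega_\theta$.
\item[(c)] Every fiber $\Sigma$ satisfies
$$\langle e(\xi),[\Sigma]\rangle=\pm\chi(\Sigma)\qquad\text{and}\qquad[\Sigma]\neq0\ \text{ in }H_2(F;\R).$$
\end{itemize}
\end{thm}

It is deduced from the following statement, in which the symplectic form of the page is not perturbed at all.

\begin{thm}\label{thm:end}
1) Let $(F,\omega)$ be a compact symplectic 4-manifold with weakly convex boundary. Let $(N,\xi)$ be a boundary component which fibers over the circle, with oriented fiber $\Sigma$. Then $\omega$ extends to a symplectic form on $F\cup([0,\infty)\times N)$ equal for large $t$ to $\Omega+dt\wedge dx$, with $\Omega$ fiber-positive, if and only if
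\begin{equation}\label{eq:star}
\int_\Sigma\omega>0\qquad\text{and}\qquad\langle e(\xi),[\Sigma]\rangle=\chi(\Sigma).\tag{$*$}
\end{equation}
In that case $\Omega$ can be any fiber-positive form cohomologous to $\omega_N$.

2) For a weakly convex open book and a fibration $p$ of its binding, the family $\{\omega_\theta\}$ extends to a leafwise symplectic structure on $\F_p$ if and only if every fiber has an orientation satisfying \eqref{eq:star}.
\end{thm}

\begin{cor}\label{cor:torus}
In the setting of Theorem \ref{thm:main}, assume either that all fibers are tori or that $H_2(M;\R)=0$. Then $\F_p$ admits some leafwise symplectic structure if and only if every fiber is a torus with $[\Sigma]\ne0$ in $H_2(F;\R)$.
\end{cor}

In particular this settles the question for all convex open books of $S^5$.

\begin{proof}[Proof of Corollary \ref{cor:torus}]
The class $e(\xi)$ vanishes on tori, so the condition is sufficient by Theorem \ref{thm:main}. Conversely, Proposition \ref{prop:nec} gives $[\Sigma]\neq0$ in $H_2(F;\R)$. It also gives $\chi(\Sigma)=0$ when $H_2(M;\R)=0$.
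\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (a) implies (b), and (b) implies (c) by Proposition \ref{prop:nec}.

Assume (c). No fiber is a sphere, since $e(\xi)$ vanishes on spheres. Orient the fibers of genus at least two so that $\langle e(\xi),[\Sigma]\rangle=\chi(\Sigma)$. The classes in $H^2(F;\R)$ which are positive on all these fibers form an open set containing $-c_1(F)$. By (c), a generic class $[\kappa]$ in this set is non-zero on every torus fiber. Orient the tori so that it is positive on them.

The monodromy of the open book is the identity near the boundary. Interpolating linearly between $\kappa$ and its pull-back, we get closed forms $\kappa_\theta$ on the pages which are independent of $\theta$ near the boundary. For small $b>0$ the forms $\omega_\theta+b\kappa_\theta$ are symplectic and weakly convex. They satisfy \eqref{eq:star}, because $\omega_\theta$ is exact on $N$. Now (a) follows from Theorem \ref{thm:end}.
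\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:end}]
In a cylindrical end the fiber is a symplectic surface with trivial normal bundle, so \eqref{eq:star} is necessary in 1). It is necessary in 2) by Proposition \ref{prop:nec}.

For sufficiency we show that \eqref{eq:star} implies $\omega_N\prec\Omega$ for some fiber-positive $\Omega$. By Lemma \ref{lem:collar}(i) this then holds for every such $\Omega$ in the class, which gives 1). For 2), place this collar on $3\leq r\leq4$, independently of $\theta$, and use Construction \ref{constr:tube} on $r\leq3$, with the sign that matches the orientation.

Since $\xi$ is tight, \eqref{eq:star} implies $g\geq1$, and Proposition \ref{prop:tri} applies. Case (C) is settled by Proposition \ref{prop:mori}. We treat case (B) in Step 1, and case (A) in Steps 2 to 4.

\step1 In case (B), let $\xi'$ be obtained from $\xi$ by inserting two full turns in the invariant thickened torus. Since $\int_\Sigma\omega\ne0$, Lemma \ref{lem:collar}(iii) gives $\omega_N\prec\omega_N'$ with $\omega_N'$ positive on $\xi'$. Attaching this collar to $F$ shows that $\xi'$ is tight.

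Cut $N$ along one of the invariant tori. We get a tight structure on $T^2\times[0,1]$ with linear boundary foliations and positive torsion. By Giroux's classification \cite[Th\'eor\`eme 1.5 and Proposition 1.8]{Gi2}, such a structure is universally tight, is determined by its $\pi$-torsion, and is isotopic relative to the boundary to an invariant one. So $\xi'$ is isotopic to the kernel of a contact form $\beta=f_1(x)\,dv+f_2(x)\,dy$ on $N$. Then $(\beta,0)$ is a Mori pair with $Z=\emptyset$, and the contact forms $s\,dx+\beta$ join $\beta$ to $\alpha_\delta$. Proposition \ref{prop:mori} gives $\omega_N\prec\omega_N'\prec\Omega$.

\step2 In case (A), the regions $R_\pm$ of the fibers sweep out submanifolds $N_\pm$, and $N_-$ is a bundle of annuli. Each component of $N_-$ is a thickened torus or a twisted interval bundle over the Klein bottle. Call it {\it null} if $\omega_N$ has zero period on its boundary tori. Components of the second kind are null, since their boundary is connected.

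Let $U$ consist of slight enlargements of the components which are not null. Let $U'$ consist of thin neighborhoods of the boundary tori of the null components. These are vertical thickened tori. We choose coordinates and a 1-form $\sigma$ on them with
$$\begin{array}{lll}
N_-=\{|z|\leq\pi/4\},&\sigma=-\sin2z\,dv&\text{on }U,\\[2pt]
N_-=\{z\geq0\},&\sigma=\cos z\,dv&\text{on }U'.
\end{array}$$
On each remaining part of a fiber, the boundary integral of $\sigma$ has the sign of the region containing that part. So $\sigma$ extends to $N$, fiber by fiber and then by a partition of unity in $x$, with $\pm dx\wedge d\sigma>0$ on $\Int N_\pm$.

Let $u$ be a function equal to $\pm1$ on $N_\pm\setminus(U\cup U')$, with simple zeros along $\partial N_-$. We take it to be a non-decreasing function of $|z|$ on $U$ and a non-increasing function of $z$ on $U'$. Then $dx\wedge(u\,d\sigma+\sigma\wedge du)>0$. So
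$$\alpha=\sigma+\Lambda u\,dx$$
is a contact form for large $\Lambda$, invariant on $U\cup U'$. It defines a straight structure with the given dividing sets, so $\ker\alpha$ is isotopic to $\xi$.

\step3 Suppose that no component is null. By Lemma \ref{lem:thurston}, there is a fiber-positive $\Omega$ cohomologous to $\omega_N$ and invariant on $U$. By Lemma \ref{lem:collar}(ii), $\omega_N\prec\Omega+Kd\alpha$ for some $K>0$. Outside $\Int U$ we have $dx\wedge(\Omega+Kd\alpha)>0$. By \eqref{eq:mu}, for large $H$ the closed form $dx+H\mu_U$ has positive product with both $\Omega+Kd\alpha$ and $\Omega$. Lemma \ref{lem:collar}(i) gives $\Omega+Kd\alpha\prec\Omega$, as required.

\step4 Finally we show that null components cannot occur. The idea of closing up the annuli to spheres is that of \cite{Ga} and \cite{MNW}.

Suppose that there is a null component. Choose $\Omega$ cohomologous to $\omega_N$, invariant on $U$ and zero on $U'$. Take $K$ so large that the following three conditions hold:
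\begin{itemize}
\item $\omega_N\prec\Omega+Kd\alpha$;
\item $\Omega+d(t\alpha)$ is symplectic on $[K,2K]\times N$;
\item $\pm dx\wedge(\Omega+2Kd\alpha)>0$ on $\Int N_\pm\setminus\Int U$.
\end{itemize}
Attach the two collars to $F$.

On $[K,2K]\times U'$ the symplectic form is $d(t\cos z)\wedge dv+d(t\Lambda u)\wedge dx$. So rotation of $v$ is a free Hamiltonian circle action with moment map $t\cos z$. Fix $m$ slightly less than $2K$ and perform the symplectic cut \cite{Le}: remove $\{t\cos z>m\}$ and collapse the $v$-circles in $\{t\cos z=m\}$. This takes place near $\{t=2K,\ z=0\}$, and the level set is transverse to the boundary. The result is a compact symplectic manifold $F'\supset F$ with smooth boundary.

In $\partial F'$, the manifold $N$ is replaced by a manifold $\widehat N$. It is obtained by deleting thin neighborhoods of the tori $\{z=0\}\subset U'$ and collapsing the $v$-circles in the resulting boundary. The function $x$ fibers $\widehat N$, the old fibers being cut and closed up by symplectic discs. On the components of $\widehat N$ which come from null components, the fibers are symplectic spheres. On the other components, the closed form $dx+H\mu_U$ has positive product with the boundary form for large $H$. So does a nearby closed form with rational periods. Hence every component of $\widehat N$ fibers over the circle with symplectic fibers.

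By \cite[Theorems 1.3 and 3.1]{E}, a boundary component of a symplectic 4-manifold can be capped off symplectically if it is weakly convex or fibers over the circle with symplectic fibers. So the relevant component of $F'$ embeds in a closed connected symplectic 4-manifold $X$. This contains a symplectic sphere $S$ of square zero, disjoint from a fiber $\Sigma\subset\partial F$. By McDuff's theorem \cite{Mc}, $X$ is a blow-up of a ruled surface, so $b^+(X)=1$.

The classes $[S]$ and $[\Sigma]$ span an isotropic subspace of $H_2(X;\R)$. Such a subspace has dimension at most one, so $[\Sigma]=\lambda[S]$ for some $\lambda\in\R$. Both surfaces have positive area, so $\lambda>0$. Therefore
$$\chi(\Sigma)=\langle c_1(X),[\Sigma]\rangle=\lambda\langle c_1(X),[S]\rangle=2\lambda>0,$$
which contradicts $g\geq1$.
\end{proof}

\begin{ex}
Every genus $g\geq2$ occurs. The $(2,2g+1)$ torus knot has a Legendrian representative with $tb=2g-1$ and rotation number $0$. After $2g-2$ stabilizations of the same sign it has $tb=1$ and rotation number $\pm(2g-2)$. Attaching a Stein handle to the 4-ball along this knot gives a Stein domain $F$ whose boundary is the $0$-surgery on the knot. This boundary fibers with genus $g$, and $c_1(F)$ evaluates on the fiber as the rotation number \cite{Go}. So (c) holds for every convex open book with page $F$, while Mori's condition fails. The trivial monodromy gives $M=\partial(F\times D^2)=S^2\times S^3$.

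Stabilizations of mixed signs give convex structures on this same smooth open book of $S^2\times S^3$ which violate (c). Thus, in higher genus, the reference to the Chern class in (b) cannot be omitted.
\end{ex}

\begin{rem}
For Weinstein pages there is nothing analogous in dimension $2n+1\geq7$ (compare \cite[Remark 3.2]{Mi2} for Milnor fibers). Suppose that $\F_p$ is leafwise symplectic. The class $\mathbf a+[d\theta]\cup\mathbf b$ of a compact leaf has non-zero $n$-th power, so $\mathbf a^{n-1}\ne0$. The last paragraph of the proof of Proposition \ref{prop:nec} shows that $\mathbf a$ extends over the page. Hence $H^{2n-2}(F;\R)\neq0$, which is impossible for a Weinstein domain of dimension $2n\geq6$. We do not treat other convex pages in these dimensions.
\end{rem}

\section{Closed symplectic 4-manifolds}\label{sec:closed}

In \cite[Construction 4.2]{Mi2}, two Milnor fibers of certain cusp singularities are glued along a torus bundle. Theorem \ref{thm:end} gives a general statement of this kind.

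\begin{thm}
Let $W=F_1\cup_NF_2$ be a closed oriented 4-manifold, split along a connected 3-manifold which fibers over the circle with fiber $\Sigma$. Assume that each $F_i$ has a symplectic form $\omega_i$, compatible with the orientation of $W$, with convex boundary and with
$$\langle c_1(F_i),[\Sigma]\rangle=\pm\chi(\Sigma).$$
If $\Sigma$ is a torus, assume also that $[\Sigma]\neq0$ in $H_2(W;\R)$. Then $W$ has a symplectic form for which the fibers of $N$ are symplectic.
\end{thm}

\begin{proof}
Orient $\Sigma$. As before, it is not a sphere. Replacing $\omega_i$ by $-\omega_i$ if necessary, we have $\langle c_1(F_i),[\Sigma]\rangle=\chi(\Sigma)$. If $g=1$, let $\kappa_i$ be the restrictions of a closed 2-form on $W$ with positive integral over $\Sigma$. If $g\geq2$, let $\kappa_i$ represent $-c_1(F_i)$. For small $b>0$, Theorem \ref{thm:end} applies to both forms $\omega_i+b\kappa_i$.

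These two forms define the same class on $N$. This is clear for $g=1$. For $g\geq2$, note that on a cylindrical end the tangent bundle is the sum of the tangent bundle of the fibers and a trivial line bundle. So both classes $c_1(F_i)$ restrict to the Euler class of the tangent bundle of the fibers.

We may therefore end both collars with the same fiber-positive form $\Omega$. The two pieces then induce the same 2-form and opposite orientations on $N$, so they glue to a symplectic form on $W$.
\end{proof}

\end{document}
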